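# Securing Distributed Algorithms Against Coalitions: A Sharp Connectivity Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

Parter and Yogev showed that every natural $r$-round CONGEST algorithm can be made perfectly private against one curious node in $\widetilde O(rD\cdot\mathrm{poly}(\Delta))$ rounds, where $D$ is the diameter and $\Delta$ the maximum degree. We determine the cost of privacy against $t$ colluding nodes at every vertex connectivity $\kappa>t$. For fixed $t$ and bounded degree, the worst-case number of rounds is

$$\widetilde\Theta\big(r\cdot D^{\max\{0,\;t+1-\lceil\kappa/2\rceil\}}+D\big).$$

There is thus a threshold at $\kappa=2t+1$. From that connectivity on, the diameter is paid only once: $\widetilde O(r\cdot\mathrm{poly}(\Delta)+tD)$ rounds suffice, for every $t$. Below it, each two units of missing connectivity cost a factor of $D$, for every protocol.

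We also handle $t$ *malicious* nodes, with guaranteed output, under the optimal conditions $\kappa\ge 2t+1$ and $n\ge 3t+1$. This compiler is statistically secure and takes $\widetilde O(rD\cdot\mathrm{poly}(\Delta))$ rounds. Here the product $rD$ is necessary.

Both compilers rest on a new graph theorem. In a $(2t+1)$-connected graph, any family of paths with small overlap can be replaced by subgraphs with small overlap and small diameter, each of which keeps its two endpoints connected after any $t$ other nodes are deleted.

## 1 Introduction

The classical theorems on secure computation say when a network can compute on private inputs without computational assumptions. Privacy against $t$ curious nodes requires $n\ge 2t+1$ nodes and connectivity $t+1$. Security against $t$ malicious nodes requires $n\ge 3t+1$ and connectivity $2t+1$. These conditions are also sufficient [BGW88, Dol82, DDWY93]. The resulting protocols, however, emulate a complete network, which is slow when edges have bounded bandwidth.

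Parter and Yogev [PY19a] proposed instead to compile a fast distributed algorithm into a secure one, and to measure the loss in rounds. Their compiler tolerates a single semi-honest node and loses a factor of $\widetilde O(D\cdot\mathrm{poly}(\Delta))$. They left stronger adversaries, on better connected graphs, to future work. We ask:

> *How many rounds does security against a coalition cost, and how does the cost depend on the connectivity of the network?*

**Our Security Notion.** The adversary is computationally unbounded and controls a fixed set $F$ of at most $t$ nodes. It sees their inputs, coins and incident edges. As in [PY19a], the topology is public, and structures that depend only on it are prepared in advance. There is no secret setup. Definitions appear in Section 3.

### 1.1 Our Results

Throughout, $G$ is a $\kappa$-vertex-connected graph on $n$ nodes, and $1\le t<\kappa\le\Delta$. We write

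$$\mu=\Delta\log n,\qquad \gamma=\max\{0,\;t+1-\lceil\kappa/2\rceil\}.$$

All constants in $O(\cdot)$ are absolute. In particular, they do not depend on $t$.

**Theorem 1 (Private Simulation).** *If $n\ge 2t+1$, every natural $r$-round algorithm has a $t$-private simulation that runs in*
$$r\cdot D^{\gamma}\cdot\mu^{O(\gamma+1)}+O(tD\log^3 n)$$
*rounds. For $\kappa\ge 2t+1$ this is $\widetilde O(r\cdot\mathrm{poly}(\Delta)+tD)$.*

The case $t=1$, $\kappa=2$ is the bound of [PY19a]. Already for $t=1$, $\kappa=3$, the product $rD$ becomes a sum. The exponent $\gamma$ cannot be improved.

**Theorem 2 (Lower Bound).** *Let $t<\kappa\le 2t$, $b\ge2$ and $r\ge1$. There is a $\kappa$-connected graph with $\Theta(trb^\gamma)$ nodes, maximum degree $O(t)$ and diameter $O(\gamma b+\log r)$, and a natural $O(r)$-round algorithm on it, for which every $t$-private simulation takes $\Omega\big(rb^{\gamma}/(t^2\log n)\big)$ rounds.*

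For example, fix $\varepsilon>0$ and take $\kappa\le(2-\varepsilon)t$, $b=2$ and $r=1$. Then $D,\Delta=O(\log n)$, yet a constant-round algorithm needs $\widetilde\Omega(n)$ rounds to simulate. At connectivity $2t+1$, polylogarithmically many rounds suffice for the same $D$ and $\Delta$.

**Theorem 3 (Malicious Nodes).** *Let $\kappa\ge2t+1$, $n\ge3t+1$ and $\lambda\ge\log(rn)$. Every natural $r$-round algorithm has a $t$-secure simulation with error $2^{-\lambda}$ that runs in $rD\lambda\cdot\mu^{O(1)}$ rounds.*

Section 7 also shows that the additive $D$ in Theorem 1 and the product $rD$ in Theorem 3 are necessary.

Both compilers use the following structure. A *demand* is a path in $G$ with distinct ends $v,w$. A connected subgraph $H$ containing $v,w$ is said to *$t$-protect* the demand if no set of at most $t$ other vertices separates $v$ from $w$ in $H$. A *$t$-private cover* assigns such a subgraph to each demand. The *load* of a family of subgraphs is the largest number of members that contain one vertex.

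**Theorem 4 (Private Covers).** *Every family of demands of load $c\le n^{O(1)}$ and length at most $d_0$ has a $t$-private cover of diameter $O\big((d_0+tD\log n)\log n\big)$ and load $c^2D^{\gamma}\mu^{O(\gamma+1)}$.*

We do not optimize the powers of $\mu$ or the local time needed to construct the cover.

### 1.2 Applications for Known Distributed Algorithms

Suppose $G$ has polylogarithmic degree and connectivity $2t+1$. Then every natural algorithm that takes at least $D$ rounds becomes $t$-private with polylogarithmic slowdown. Examples are aggregation over a BFS tree and Bellman–Ford with private edge weights. Luby's MIS algorithm and the standard randomized algorithms for coloring and matching become $t$-private in $\widetilde O(D)$ rounds. If $n>3t$, they become secure against $t$ malicious nodes within the same bound.

The proof of Theorem 3 also gives a result that does not involve secrecy.

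**Corollary 1.** *On a known $(2t+1)$-connected graph with $n\ge 3t+1$, Byzantine broadcast against $t$ faulty nodes can be solved deterministically in $D\cdot\mu^{O(1)}$ CONGEST rounds.*

### 1.3 Related Work

**Curious Nodes.** The compiler of [PY19a] uses private neighborhood trees, built from low-congestion cycle covers [PY19b]. Nearly optimal trees for each graph were found in [PY19c], with their cost still paid in every simulated round. The closest work on coalitions is by Parter [Par23]. As summarized in [DGN+26], it replaces the diameter by the shortcut quality of the graph. That parameter is at least $D$, and can be $\widetilde\Omega(\sqrt n)$ when $D$ is logarithmic. Our bounds do not involve it. Further results appear in [GKP26] and, under computational assumptions, in [DGN+26].

**Adversarial Edges.** For $t$ Byzantine edges at edge connectivity $2t+1$, the broadcast algorithms and compilers of [HP21a, HP21b, FP23] pay $D^{\Theta(t)}$. Some of these do not need to know the topology, whereas we do. Against eavesdropped edges, [HPY22] gives secure broadcast in $\widetilde O(D+\sqrt{tn})$ rounds.

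**Ideas Used Here.** Our key exchange is Jain's protocol [Jai04], which was used in this model in [HPY22]. Cutting a BFS tree into pieces and applying a girth bound comes from [PY19b]. We also use:

- exponential weights for routing [AAF+97];
- well-linked decompositions [CKS05];
- repeated peeling of spanners [CLPR10];
- the cycle-basis procedure of Freedman and Hastings [FH21];
- a parity argument of Timár [Tim13].

Emulating a party by a committee is standard, as is detecting faults cheaply before repairing them. The long edges in our lower bound resemble the constructions that force long disjoint paths in [HP21b].

## 2 Our Approach and Techniques

### 2.1 From Security Requirements to Graph Structures

Each node is emulated by a nearby committee that holds its state in secret-shared form. It then remains to provide secure channels between all pairs of nodes at constant distance.

Against curious nodes, a shared key is enough, since the ciphertext can follow a shortest path. A pair can agree on a key inside any subgraph that $t$-protects it. The time this takes depends on the diameter of the subgraph, even when its disjoint paths are much longer. All keys can be prepared at the start, in a pipeline. The load of a private cover is therefore a multiplicative cost, and its diameter an additive one.

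Malicious nodes can also jam channels. Because the load is small, they can jam only a few. We locate these and replace each by a slower channel that cannot be jammed.

### 2.2 Constructing Private Covers

The obstruction to small load is a long ring whose cross sections have $t$ vertices. To bypass one section, a secret must travel around the whole ring. Such a ring has connectivity at most $2t$.

At connectivity $2t+1$, a counting argument excludes this behavior. After deleting any set $X$, only $O(t\Delta|X|)$ vertices need be set aside to dispose of all small cuts (Lemma 3). We can therefore break the graph into expanding parts, and most demands still have $t+1$ disjoint paths inside their part. Expansion makes these paths cheap, which gives small load. We then reduce the diameter by letting demands borrow the initial segments of each other's paths.

## 3 Preliminaries

Logarithms are to base 2.

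### 3.1 Distributed Algorithms

In each CONGEST round, $O(\log n)$ bits may cross each edge. Local computation is free, and all nodes know $G$ and $t$. Following [PY19a], an algorithm is *natural* if each node has a state of $\Delta\cdot\mathrm{polylog}(n)$ bits, and computes its next state and outgoing messages in time polynomial in this size. The initial state contains the input, and the final state is the output. Each update thus has a randomized circuit of size $\mu^{O(1)}$.

**Definition 1.** In the *ideal execution* of $\mathcal A$, a trusted party collects the inputs, runs $\mathcal A$, and hands each node its output.

- A simulation is *$t$-private* if, when all nodes follow it, the following holds for every $|F|\le t$. The view of $F$ can be generated from the ideal inputs and outputs of $F$, so that its joint distribution with all outputs is exactly as in the real execution.
- It is *$t$-secure with error $\varepsilon$* if every malicious, rushing adversary controlling $|F|\le t$ nodes has an ideal counterpart that only chooses the inputs of $F$ and sees the outputs of $F$. The joint distributions of the adversary's view and the honest outputs must be within statistical distance $\varepsilon$.

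We use random delays [LMR94] in the following form. Suppose $n^{O(1)}$ algorithms have fixed communication patterns, each takes at most $d\le n^{O(1)}$ rounds, and together they send at most $C$ messages on each edge. Then some fixed schedule runs them all in $O((C+d)\log n)$ rounds.

### 3.2 Cryptographic Tools

We use three classical results.

- **Multiparty computation** [BGW88, AL17, KLR10]. Let $m$ parties have pairwise private channels. Any randomized circuit of size $S$ can be computed with perfect security and guaranteed output, using $\mathrm{poly}(m,S)$ bits and rounds. This holds against $t$ semi-honest parties if $m\ge2t+1$, and against $t$ malicious parties if $m\ge3t+1$. Security is preserved under concurrent composition.
- **Message transmission** [DDWY93]. Let two honest parties be joined by $2t+1$ two-way wires, at most $t$ of which are controlled by the adversary. They can transmit a bit with perfect secrecy and reliability using $\mathrm{poly}(t)$ bits.
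- **Agreement** [BGP89]. A complete network of $3t+1$ parties can deterministically reach Byzantine agreement on a bit, against $t$ faults, using $\mathrm{poly}(t)$ bits and rounds.

### 3.3 Graph Tools

Fix a BFS tree $T$ of $G$. The *pieces* of $U\subseteq V$ are the components of $T[U]$, and $p(U)$ is their number. Every piece has diameter at most $2D$. A *separation* $(L,S,R)$ of a graph is a partition of its vertices with $L,R$ nonempty and no edge between $L$ and $R$. For vertex weights $y$, we write $y(H)$ for the total weight of the vertices of $H$.

Call a cycle *short* if it has at most $2\lceil\log n\rceil$ edges. Loops and pairs of parallel edges count as cycles. By the Moore bound, a multigraph on $p\le n$ vertices with no short cycle has at most $3p$ edges.

**Lemma 1 (Greedy Choice).** *Consider $n^{O(1)}$ tasks, each to be solved by a subgraph, and let $\alpha\ge1$. Suppose that for every nonempty set $B$ of unsolved tasks and all positive weights $y$, some task in $B$ has a solution of weight at most $\alpha y(V)/|B|$. Then all tasks can be solved with load $O(\alpha\log n)$.*

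*Proof.* Solve the tasks one at a time, taking $y(x)=2^{\text{current load of }x}$. Each step multiplies $y(V)$ by at most $1+\alpha/|B|$. Since $y(V)$ starts at $n$, it ends at most at $n\cdot e^{O(\alpha\log n)}$. ∎

When $|B|\le\alpha$, any solution meets the weight bound.

**Lemma 2 (Cutting the Tree).** *For positive weights $y$ and an integer $N\ge1$, there is a set $X_0$ of at most $N$ vertices such that $V\setminus X_0$ has at most $\Delta N$ pieces, each of weight at most $\omega=y(V)/N$.*

*Proof.* Repeatedly take a lowest vertex whose remaining subtree weighs more than $\omega$, put it in $X_0$, and set that subtree aside. This happens at most $N$ times. ∎

## 4 Private Covers

A demand with adjacent ends is protected by the edge between them. We therefore assume that all ends are nonadjacent. In Sections 4.1 and 4.2, $G$ is $(2t+1)$-connected.

### 4.1 Disjoint Paths with Small Load

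The next lemma is the only step that needs connectivity $2t+1$ rather than $t+1$.

**Lemma 3.** *For every $X\subseteq V$ there is a set $X'\supseteq X$ with $|X'|\le(2t+2)\Delta|X|$ and the following property. The ends of a path that avoids $X'$ cannot be separated in $G-X$ by $t$ other vertices.*

*Proof.* We may assume $X\neq\emptyset$. For $U\subsetneq V$, let $\partial U$ be the vertices of $U$ that have a neighbor outside $U$, and call the other vertices of $U$ *inner*. If $U$ has an inner vertex, then $\partial U$ is a cut of $G$, so $|\partial U|\ge2t+1$.

Start with the single part $V\setminus X$, whose boundary has size at most $\Delta|X|$. Suppose that, for some part $U$, the graph $G[U]$ has a separation $(L,S,R)$ with $|S|\le t$ and an inner vertex of $U$ on each side. Then replace $U$ by the two parts $L\cup S$ and $R\cup S$. Repeat while possible.

An inner vertex of $U$ that lies in $L$ is inner in $L\cup S$, and likewise for $R$. So both new parts have inner vertices, and the sum of the boundary sizes grows by at most $2t$. After $M\ge1$ steps,

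$$(2t+1)(M+1)\le\sum_U|\partial U|\le\Delta|X|+2tM .$$

Hence $M\le\Delta|X|$, and the sum is at most $(2t+1)\Delta|X|$.

Let $X'$ consist of $X$ and the boundaries of the final parts. A path that avoids $X'$ starts at an inner vertex of some final part $U$, and then stays among the inner vertices of $U$. If $t$ vertices separated its ends in $G-X$, we could split $U$ again. ∎

Put $\phi=1/(4\mu)$. Call a set $A$ *linked* if every separation $(L,S,R)$ of $G[A]$ satisfies $|S|\ge\phi\min\{p(L),p(R)\}$. A linked set is connected.

**Lemma 4.** *From any $U\subseteq V$ one can delete at most $p(U)/\Delta$ vertices so that every remaining component of $G[U]$ is linked.*

*Proof.* Let $p=p(U)$. We show by induction on $|U|$ that $4\phi p\log p\le p/\Delta$ deletions suffice. If $U$ is not linked, take a violating separation with $p_L=p(L)\le p_R=p(R)$. Delete $S$ and recurse on both sides.

Since $|S|<\phi p_L$,
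$$p_L+p_R\le p+\Delta|S|\le p+p_L/(4\log n).$$
This gives $p_R\le p$ and $p_L\le4p/7$, so $\log p_L\le\log p-\frac12$. The number of deletions is at most
$$\phi p_L+4\phi\Big(\big(p+\tfrac{p_L}{4\log n}\big)\log p-\tfrac{p_L}{2}\Big)\le4\phi p\log p.\qquad∎$$

**Lemma 5.** *Let $A$ be linked, with every piece of $y$-weight at most $\omega$. If nonadjacent vertices $v,w$ are joined by $t+1$ internally disjoint paths in $G[A]$, then they are joined by such paths of total weight $\omega\mu^{O(1)}$.*

*Proof.* Let $\ell\ge0$ be any additional vertex weights. Put $\Lambda=\ell(A)$ and $z=y+\ell$. Distances below are minimum $z$-weights of paths in $G[A]$.

**Growing a ball.** We first show that if $W\subseteq A$ meets $K$ pieces of $A$, then more than half of the pieces of $A$ lie entirely within distance
$$\rho=O\big(\phi^{-2}(\omega\log n+\Lambda/K)\big)$$
of $W$.

At least $K/2$ of the pieces meeting $W$ have $z$-weight at most $\omega+2\Lambda/K$. Start with these as the family $\mathcal S$. While $s=|\mathcal S|\le p(A)/2$, enlarge $\mathcal S$ as follows.

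Let $Z$ contain one vertex from each piece outside $\mathcal S$, so $|Z|\ge s$. Suppose a set of fewer than $\phi s/2$ vertices met all paths from $\bigcup\mathcal S$ to $Z$. Each side of the resulting separation would meet more than $s/2$ pieces, contradicting linkedness. By Menger's theorem there are $\lceil\phi s/2\rceil\le s$ disjoint paths from $\bigcup\mathcal S$ to $Z$.

Process these paths in order. Each one *claims* the first piece on it that is outside $\mathcal S$ and still unclaimed, if there is one, and is cut on entering that piece. A path that claims nothing ends in a claimed piece, and the paths end in distinct pieces. So at least half of the paths, and hence at least $\phi s/4$, make a claim.

The cut paths are disjoint and lie within $\mathcal S$ and the claimed pieces, which are at most $2s$ pieces in all. Summing the weight of each cut path and of its claimed piece therefore gives at most $2(2s\omega+\Lambda)$. For at least $\phi s/8$ of the claims, this weight is at most $16(2\omega+\Lambda/s)/\phi$. Add the corresponding pieces to $\mathcal S$.

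Each step multiplies $s$ by at least $1+\phi/8$. There are $O(\phi^{-1}\log n)$ steps, and the values $1/s$ sum to $O(1/(\phi K))$. This proves the bound on $\rho$.

**The distance from $v$ to $w$.** Choose $K=\Theta(t^2/\phi^2)$ large enough that
$$2\rho\le\omega\mu^{O(1)}+\frac{\Lambda}{(t+1)(2t+1)}.$$
Assume $\ell(v)=\ell(w)=0$. One of the given paths, $Q$, has $\ell(Q)\le\Lambda/(t+1)$.

If $Q$ meets fewer than $K$ pieces, then $y(Q)\le K\omega$. Otherwise, take the shortest prefix and the shortest suffix of $Q$ that each meet $K$ pieces. Their union has $y$-weight at most $2K\omega$, and their balls of radius $\rho$ intersect. In both cases,

$$\mathrm{dist}_z(v,w)\le2K\omega+\frac{\Lambda}{t+1}+2\rho\le\omega\mu^{O(1)}+\frac{\Lambda}{t+1/2}.\tag{1}$$

**Duality.** Consider fractional $v$–$w$ flows of value $t+\frac12$ in $G[A]$, where each internal vertex $x$ has capacity 1 and cost $y(x)$. By linear programming duality, their minimum cost is at most
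$$\sup_{\ell\ge0,\ \ell(v)=\ell(w)=0}\big[(t+\tfrac12)\,\mathrm{dist}_{y+\ell}(v,w)-\ell(A)\big].$$
By (1) this is $\omega\mu^{O(1)}$. By flow integrality, an optimal flow is a convex combination of integral flows of values $t$ and $t+1$, and the latter have total coefficient $\frac12$. One of them costs at most twice the optimum. ∎

**Lemma 6.** *Demands of load $c$ can each be given $t+1$ internally disjoint paths between their ends, with total load $c\mu^{O(1)}$.*

*Proof.* We verify the hypothesis of Lemma 1 with $\alpha=c\mu^{O(1)}$. Given $B$ and $y$, put $N=\lfloor|B|/(5c(t+1)\Delta)\rfloor$. If $N=0$, any solution will do.

Otherwise apply Lemma 2, and then Lemma 4 to $V\setminus X_0$. We obtain a set $X$ of at most $2N$ vertices such that every component of $G-X$ is linked, with pieces of weight at most $\omega=y(V)/N$.

The set $X'$ of Lemma 3 meets at most $4c(t+1)\Delta N<|B|$ demands, so some demand of $B$ avoids it. By Menger's theorem, the ends of this demand have $t+1$ internally disjoint paths inside their component of $G-X$. Lemma 5 supplies such paths of weight $\omega\mu^{O(1)}\le\alpha y(V)/|B|$. ∎

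### 4.2 Small Diameter

**Lemma 7.** *Theorem 4 holds when $\kappa\ge2t+1$.*

*Proof.* Let $Q_{i0},\dots,Q_{it}$ be the paths that Lemma 6 gives to the demand $P_i$. The family of all subgraphs $P_i\cup Q_{ij}$ has load at most some $c_1=c\mu^{O(1)}$. Put $q=tc_1+1$.

We apply Lemma 1 with $\alpha=c^2\mu^{O(1)}$, where a solution is a protecting subgraph of the required diameter. Given $B$ and $y$, put $N=\lfloor|B|/(6q\Delta)\rfloor$. If $N=0$, take $G$ itself. Otherwise apply Lemma 2, and consider the pieces of $V\setminus X_0$. Discard demand $i$ if some $P_i\cup Q_{ij}$ meets $X_0$, or if $y(P_i)>\omega$. This discards at most $2c_1N$ demands.

**Heads and tails.** Let $K$ be a sufficiently large constant times $t\log n$. Call a remaining path $Q_{ij}$ *long* if it meets at least $K$ pieces. Its *head* and *tail* are its shortest prefix and suffix that each meet $K$ pieces. Color the pieces with $t+1$ colors so that every head and every tail meets every color. A random coloring does this with positive probability.

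For a long path, let $Y_{ij}$ be the union of $P_i$, the head, the tail, and the pieces met by the head and tail. For any other path, let $Y_{ij}$ be the union of $P_i$, $Q_{ij}$ and the pieces met by $Q_{ij}$. Each $Y_{ij}$ is connected, has weight at most $(2K+1)\omega$, and has diameter $O(d_0+KD)$.

**Detours.** For each color, form a multigraph on the pieces of that color. Every long path $Q_{ij}$ contributes one edge, labeled $ij$, which joins a piece met by its head to a piece met by its tail.

From each multigraph remove $q$ successive layers, each a maximal set of remaining edges with no short cycle. Over all colors, the layers contain at most $3q\Delta N$ edges. Since $2c_1N+3q\Delta N<|B|$, some remaining demand $i$ has no edge in any layer. By maximality, each of its edges has $q$ edge-disjoint *detours*, one per layer. These are paths of $O(\log n)$ edges between the same two pieces. The detours of a loop are empty.

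Let $H$ be the union of all $Y_{ij}$ for this $i$, and of all $Y_{i'j'}$ whose label occurs on one of these detours. It is a union of $O(t^2q\log n)$ such subgraphs, so $y(H)\le\alpha y(V)/|B|$. Each of them is joined to $P_i$ by a chain of $O(\log n)$ intersecting ones. Hence $H$ has diameter $O((d_0+KD)\log n)$.

**Protection.** Let $F$ consist of at most $t$ vertices other than the ends $v,w$ of $P_i$. It misses some $Q_{ij}$. If this path is not long, it lies in $H$ and we are done.

Otherwise choose a color none of whose pieces meets $F$. The set $F$ meets at most $tc_1<q$ of the subgraphs $P_{i'}\cup Q_{i'j'}$. So, in this color, the edge $ij$ has a detour for all of whose labels $P_{i'}\cup Q_{i'j'}$ avoids $F$. For each such label, the head, $P_{i'}$ and the tail connect the two corresponding pieces in $H-F$. These pieces avoid $F$, and so do the head and tail of $Q_{ij}$. Thus $v$ and $w$ are connected in $H-F$. ∎

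### 4.3 Below the Threshold

**Lemma 8.** *Every connected graph has a cycle basis over $\mathbb F_2$ with cycles of length $O(D\log n)$ and load $O(\Delta\log^2n)$.*

*Proof.* Apply Lemma 1 with the non-tree edges as tasks. A solution for $e\in B$ is a cycle through $e$, of length $O(D\log n)$, all of whose non-tree edges lie in $B$.

Put $N=\lfloor|B|/(5\Delta)\rfloor$. If $N=0$, take a fundamental cycle. Otherwise apply Lemma 2. At least $4\Delta N$ edges of $B$ avoid $X_0$, so they contain a short cycle after the pieces are contracted. This lifts to a cycle of length $O(D\log n)$ and weight $O(\omega\log n)$. Hence $\alpha=O(\Delta\log n)$ suffices.

Each chosen cycle contains its own task edge, and no later cycle contains that edge. So the cycles are independent, and their number is the dimension of the cycle space. ∎

*Proof of Theorem 4.* Put $t_0=t-\gamma$, so that $\kappa\ge2t_0+1$. Lemma 7 gives a $t_0$-private cover. If $t_0=0$, the demands themselves form one.

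Suppose $H$ $s$-protects a demand with ends $v,w$, where $s<t$. Let $H'$ be the union of $H$ and all basis cycles that meet it. We claim that $H'$ $(s+1)$-protects the demand.

Let $F$ avoid $v,w$, with $|F|\le s+1$. If $F\not\subseteq V(H)$, then $H-F$ already connects $v$ to $w$. Otherwise, take a $v$–$w$ path $P$ in $H$ and a $v$–$w$ path $Q$ in $G-F$. Expand $P\oplus Q$ in the basis as $Z\oplus Z'$, where $Z$ is the sum of the cycles that meet $F$. The edge set
$$P\oplus Z=Q\oplus Z'$$
lies in $H'$, has no edge incident to $F$, and has odd degree exactly at $v$ and $w$. It therefore contains a $v$–$w$ path, which proves the claim.

Applying this step to all demands adds $O(D\log n)$ to the diameter and multiplies the load by $O(D\Delta\log^3n)$. Apply it $\gamma\le t$ times. ∎

## 5 Secure Simulation via Private Covers

### 5.1 Our Framework

In a *virtual round*, each node sends one bit over an ideal private channel to each node within distance 16. Shortest paths for these ordered pairs form the *local demands*. They have load $\Delta^{O(1)}$.

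**Lemma 9.** *A natural $r$-round algorithm can be simulated in $r\mu^{O(1)}$ virtual rounds, $t$-privately if $n\ge2t+1$, and $t$-securely with no error if $n\ge3t+1$.*

*Proof.* Let $m=2t+1$ or $m=3t+1$, respectively. Give each node $u$ a committee of $m$ nodes within distance 7. This is possible if that ball is all of $V$. Otherwise, the nodes at distances $0,3,6$ along a shortest path from $u$ have disjoint closed neighborhoods, each of size at least $t+2$.

The committee of $u$ holds degree-$t$ Shamir sharings, over a binary field, of the state and incoming messages of $u$. In each simulated round, the nodes within distance 8 of $u$ securely compute the following function:

1. Decode these sharings, correcting up to $t$ errors in the malicious case.
2. Apply the update of $u$ with fresh coins.
3. Output fresh sharings of the new state to the committee of $u$, and of each outgoing message to the committee of its recipient.

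An initial call takes the input from $u$ and shares it. A final call reveals the output to $u$ alone.

With ideal calls, the adversary sees at most $t$ shares of each fresh sharing, and these are uniform. In the malicious case it can alter only those shares, which does not affect decoding. This is exactly the ideal execution.

Now implement each call by multiparty computation (Section 3.2). Each call has $\mu^{O(1)}$ parties and gates, and each node takes part in $\mu^{O(1)}$ calls per simulated round. ∎

### 5.2 Exchanging Secrets

Let $H$ $t$-protect a demand from $v$ to $w$. The following protocol [Jai04] sends a bit string $a$.

1. For each edge $e$ of $H$, one endpoint picks a uniform string $R_e$ and sends it to the other.
2. Each node computes the XOR of the strings on its incident edges. The sender $v$ also adds $a$.
3. These values are summed toward $w$ along a BFS tree of $H$ rooted at $w$.

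Every $R_e$ occurs twice, so $w$ obtains $a$. Each edge carries at most two strings.

**Lemma 10.** *Let $v,w\notin F$ and $|F|\le t$, and let $F$ behave arbitrarily. Write the output of $w$ as $a\oplus\eta$. The joint distribution of $\eta$ and the view of $F$ does not depend on $a$.*

*Proof.* Take a $v$–$w$ path in $H-F$. Add a fixed string $\delta$ to $a$ and to $R_e$ for every edge $e$ of this path. This is a bijection on the coins. The only value in step 2 that changes is that of $w$, which is never sent. So the view of $F$ is unchanged, and the output changes by $\delta$. ∎

### 5.3 The Final Private Algorithm

*Proof of Theorem 1.* Theorem 4 gives the local demands a cover of load $c'=D^\gamma\mu^{O(\gamma+1)}$ and diameter $d=O(tD\log^2n)$. Let $R=r\mu^{O(1)}$ be the number of virtual rounds in Lemma 9.

First, every local demand transmits $R$ random key bits by the protocol above. Schedule these in batches of at most $d$ bits per demand. By random delays, this takes $O((c'R+d)\log n)$ rounds in total.

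Then run the virtual rounds. Each bit is masked with a fresh key bit and sent along its demand path. This costs $\Delta^{O(1)}$ rounds per virtual round.

For a pair with both ends outside $F$, Lemma 10 shows that the key is independent of what $F$ sees during key exchange. Its ciphertexts can therefore be simulated by uniform bits. For any other pair, the simulator knows the virtual messages and runs the protocol itself. Different transmissions use independent coins, so the virtual rounds are simulated perfectly. ∎

## 6 Secure Simulation Against Malicious Nodes

Now $\kappa\ge2t+1$ and $n\ge3t+1$. Call a procedure *fast* if it takes $D\lambda\mu^{O(1)}$ rounds. By Lemma 9, it suffices to implement a virtual round fast. Each procedure is padded to a fixed duration, and missing or malformed messages on an edge are read as zeros.

We use the centroid *hierarchy* of a tree. Its root *cluster* is the whole vertex set. A cluster with more than one vertex has as children a centroid $\{x\}$ and the components left by deleting $x$. A cluster has at most $\Delta+1$ children, and a vertex lies in at most $\log n+1$ clusters.

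### 6.1 Channels that Detect Tampering

Consider demands of load $\mu^{O(1)}$ and length $D\mu^{O(1)}$, with a cover from Theorem 4. Call a demand *tainted* if its subgraph meets $F$. Only $\mu^{O(1)}$ demands are tainted.

An ideal *weak channel* carries a symbol from a constant-size alphabet. If both ends are honest, it hides the symbol and delivers it, except that on a tainted demand the adversary may substitute $\bot$.

**Lemma 11.** *Weak channels for all these demands can be implemented simultaneously and fast, with simulation error $2^{-C\lambda}$ per transmission, for any constant $C$.*

*Proof.* We use the manipulation detection code of [CDF+08]. Over a binary field $\mathbb F$ of size $2^{\Theta(\lambda)}$, encode the symbol $s$ as $(s,x,x^3+sx)$ with $x$ uniform. Send this by the protocol of Section 5.2. The receiver outputs $\bot$ unless it obtains a codeword.

A fixed nonzero offset $\eta$ yields a codeword for at most two values of $x$. Indeed, the resulting equation in $x$ is quadratic if $\eta$ changes the second coordinate. Otherwise it is linear if $\eta$ changes the first, and has no solution if $\eta$ changes only the third.

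For honest ends, the simulator runs the protocol on the zero string and substitutes $\bot$ exactly when $\eta\ne0$. By Lemma 10, the error is at most $2/|\mathbb F|$. On an untainted demand, $\eta=0$. If an end is corrupted, the simulator runs the honest code, taking the symbol from the ideal channel or passing the result to it. ∎

From now on we treat weak channels as ideal.

### 6.2 Fast Communication Along Honest Paths

A *route* is a connected vertex set $Q$ with a source in $Q$, together with a connected subgraph of diameter $D\mu^{O(1)}$ that contains $Q$, called its *host*. The graph $G[Q]$ itself may have very large diameter.

**Lemma 12.** *Consider routes whose hosts have load $\mu^{O(1)}$, with a bit at each source. There is a fast procedure with the following guarantee for every route with $Q\cap F=\emptyset$. All nodes of $Q$ learn its bit, and the procedure reveals nothing about that bit to the adversary. The host may contain corrupted nodes.*

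*Proof.* Take the hierarchy of a BFS tree of the host. For each cluster that meets $Q$, choose a representative in the intersection. Join the representatives of each parent and child, if distinct, by demands in both directions along the tree. Over all routes, these demands have load $\mu^{O(1)}$ and length $D\mu^{O(1)}$. Let $\tau=\mu^{O(1)}$ bound the number that are tainted.

In each phase, every node of $Q$ sends the bit, or the symbol "unknown", on its weak channels and on its edges in $G[Q]$. If $Q$ is honest, these transmissions reveal nothing and never deliver a wrong bit.

The clusters meeting $Q$ form a tree of depth at most $\log n$. Deleting the edges that carry tainted demands leaves at most $\tau+1$ subtrees, whose representatives cover $Q$. Since $G[Q]$ is connected, its edges and the untainted demands form a graph on $Q$ of diameter at most $(\tau+1)(2\log n+1)$. That many phases suffice. ∎

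This gives fast **secure unicast** for any pair $v,w$ on which the honest nodes agree. Adjacent nodes use their edge. Otherwise, take $2t+1$ internally disjoint $v$–$w$ paths as routes, each with host $G$. If $v,w$ are honest, these provide $2t+1$ wires of which at most $t$ are compromised. Run the message transmission protocol of Section 3.2 over them.

### 6.3 Broadcast

Fix a *core* of $3t+1$ nodes. In the hierarchy of $T$, choose a *leader* in each cluster, with the leader of $V$ in the core.

**Lemma 13.** *If all honest core nodes hold the same bit, all honest nodes can learn it fast.*

*Proof.* Given a set $B$ of non-core nodes, we construct a set $B^+$ of at most $|B|/2$ non-core nodes with the following property. Once the honest nodes of $B^+$ and of the core know the bit, those of $B$ can learn it fast. Starting with all non-core nodes, this reaches the empty set in $O(\log n)$ steps. We then execute the steps in reverse.

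**Construction.** Maintain a partition of $V$ into *current* clusters, initially $\{V\}$. Put $M=2(\Delta+1)(2t+1)^2$. Process each $w\in B$ in turn, skipping it if $\{w\}$ is current.

By the fan lemma, there are $2t+1$ paths from $w$ to the core that share only $w$. Cut each path at the first vertex where one of the following holds:

- (a) the vertex belongs to the core or is a current singleton;
- (b) the path has met $2t+1$ current clusters.

In case (a), the cut path is a route whose source is its last vertex. Otherwise it gives $2t+1$ routes, one for each cluster $C$ that it meets. The route is the union of the path and $C$, and its source is the leader of $C$. In both cases the host is the path together with the subtrees of the clusters it meets, and has diameter $O(tD)$.

Put one mark on every non-singleton current cluster met by the cut paths of $w$. Then replace each cluster that has $M$ marks by its children.

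Let $B^+$ consist of the non-core leaders of all clusters that were ever current. It contains all skipped nodes and all non-core sources. There are at most $(2t+1)^2|B|/M$ replacements, so $|B^+|\le|B|/2$.

**Load.** A vertex lies in $O(\log n)$ clusters, each marked at most $M$ times. If a vertex is used as a current singleton, the preceding vertex of the path lies in a cluster marked at that step. Each $w$ has at most $(2t+1)^2$ routes. Hence the hosts have load $\mu^{O(1)}$, and Lemma 12 applies.

**Correctness.** The node $w$ takes a majority over the routes of each path, and then a majority over its paths. If $w$ is honest, at least $t+1$ of its paths avoid $F$. Such a path gives the right bit in case (a). It also does so in case (b), because at least $t+1$ of its $2t+1$ disjoint clusters avoid $F$. ∎

This gives fast **broadcast** for any agreed sender. The sender unicasts its bit to each core node, the core runs agreement over unicast, and Lemma 13 spreads the result. All honest nodes obtain the same bit, which is the sender's bit if the sender is honest.

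*Proof of Corollary 1.* Without secrecy, a weak channel can be implemented deterministically. Let its protecting subgraph $H$ have diameter $d$. For $(t\Delta+1)(2d+1)$ steps, every node of $H$ forwards the set of symbols it has seen. The receiver outputs its symbol if it has seen exactly one, and $\bot$ otherwise.

Deleting $F$ breaks a BFS tree of $H$ into at most $t\Delta+1$ subtrees, so between honest ends the true symbol arrives in time. For unicast, take a majority over the $2t+1$ wires. The rest of the broadcast procedure is deterministic. ∎

### 6.4 The Final Secure Algorithm

*Proof of Theorem 3.* Give each cluster in the hierarchy of $T$ a *jury*, consisting of its leader and $t$ neighbors of the leader. Every jury has an honest member. Create a demand from each member of a jury to each member of the parent's jury, passing through the two leaders and the subtree of the parent. Shorten these walks to paths; a node that serves on both juries informs itself directly. These demands have load $\mu^{O(1)}$ and length $O(D)$.

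A virtual round is implemented as follows.

1. **Send.** Transmit all bits over weak channels for the local demands. A node that receives $\bot$ *complains*.
2. **Raise flags.** A complaining node $w$ raises its flag in the jury of $\{w\}$. Level by level, jury members send their flags to the parent's jury over weak channels. A member raises its flag if it receives a raised flag or $\bot$.
3. **Search.** Examine the root cluster. To examine a cluster, each member of its jury broadcasts its flag. If any flag is raised, the cluster is *active* and its children are examined.
4. **Repair.** For each active singleton $\{w\}$, resend all bits addressed to $w$ by secure unicast. The node $w$ uses the resent bits.

**Correctness.** All honest nodes agree on the active clusters. Suppose an honest $w$ complains. By induction up the hierarchy, every cluster containing $w$ has an honest jury member with a raised flag. So $\{w\}$ is active, and $w$ receives the right bits from all honest senders in step 4. An honest node that does not complain already received them in step 1.

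**Round Complexity.** Call a cluster *affected* if one of the following holds:

- its jury meets $F$;
- a demand into its jury is tainted;
- it is the singleton of the receiver of a tainted local demand.

There are $\mu^{O(1)}$ affected clusters. By induction, an honest member raises a flag only for an affected cluster or an ancestor of one. A jury with a corrupted member belongs to an affected cluster. So only $\mu^{O(1)}$ clusters are active. Steps 3 and 4 thus consist of $\mu^{O(1)}$ broadcasts and unicasts, run one after another, and the procedure is fast.

**Security.** Bits between honest nodes travel only over weak channels and secure unicast. Complaints and flags are determined by the adversary's actions and do not depend on those bits. A simulator can therefore run the procedure with zeros in their place, using the true bits for corrupted receivers. It passes to the ideal channels whatever honest receivers finally accept from corrupted senders.

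With ideal weak channels this simulation is perfect. The whole execution has $rn^{O(1)}$ weak transmissions. Taking $C$ large in Lemma 11 makes the total error at most $2^{-\lambda}$, and Lemma 9 completes the proof. ∎

## 7 Lower Bounds

Let the nodes have independent inputs and coins. We may take these to have finite range, by replacing each random tape with the deterministic strategy it induces. Let $Y_U$ be the joint view of the nodes in $U$, and let $\mathsf H$ denote entropy.

### 7.1 An Information Inequality

The following lemma extends the familiar fact that public discussion cannot create a secret key from independent sources [Mau93]. Its point is that the contributions of different separators add up.

**Lemma 14.** *Let $B_0,\dots,B_{m-1}$ be sets covering $V$, such that each vertex belongs to consecutive sets. Put $S_i=B_i\cap B_{i+1}$. Call a message* external *if no set contains both its sender and its receiver. At the end of any protocol,*
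$$\sum_{i=0}^{m-2}I\big(Y_{B_0\cup\dots\cup B_i}\,;\,Y_{B_{i+1}}\mid Y_{S_i}\big)\le\sum_{\text{external }M}\mathsf H(M).$$

*Proof.* The left side telescopes to
$$\Psi=\sum_i\mathsf H(Y_{B_i})-\sum_i\mathsf H(Y_{S_i})-\mathsf H(Y_V).$$
Initially $\Psi=0$, by independence. Deliver the messages one at a time, treating silence as a message. A message $M$ from $x$ to $x'$ is a function of the view of $x$. It leaves $\mathsf H(Y_V)$ unchanged, and increases $\mathsf H(Y_U)$ by $\mathsf H(M\mid Y_U)$ for each $U\ni x'$.

Choose a set $B^*$ containing $x'$, and containing $x$ too if possible. Pair every other set $B_i\ni x'$ with its intersection $S$ with the neighboring set in the direction of $B^*$. This uses each $S_j\ni x'$ exactly once. Since $S\subseteq B_i$, we have $\mathsf H(M\mid Y_{B_i})\le\mathsf H(M\mid Y_S)$.

So $\Psi$ increases by at most $\mathsf H(M\mid Y_{B^*})$. This is at most $\mathsf H(M)$, and is zero unless $M$ is external. ∎

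### 7.2 Proof of Theorem 2

Put $k=\lceil\kappa/2\rceil$ and $m=b^\gamma$, so that $t=k+\gamma-1$. A *tree of cliques* is obtained from a complete binary tree by replacing each vertex with a clique and each edge with a complete bipartite graph.

**The graph.** Take $m$ disjoint trees of $2k$-cliques, $V_0,\dots,V_{m-1}$, each of depth $\lceil\log r\rceil+1$. For each $i$, add a set $Z_i$ of $k$ vertices, joined completely to the root cliques of $V_i$ and $V_{(i+1)\bmod m}$. Choose a vertex $h_i$ in the root clique of $V_i$. For $1\le j\le\gamma-1$, add the edge $h_ah_{a+b^j}$ whenever $b^j$ divides $a$ and $a+b^j<m$.

Deleting fewer than $2k$ vertices leaves a vertex in each clique and exhausts at most one $Z_i$. So the graph is $2k$-connected. Its degree is $O(t)$. Writing $i$ in base $b$ gives a path of length $O(\gamma b)$ from $h_0$ to $h_i$, so the diameter is $O(\gamma b+\log r)$.

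**The algorithm.** In each $V_i$, one node in each of $r$ leaf cliques holds a uniform input bit. The corresponding node of $V_{(i+1)\bmod m}$ must output it. No other node has an input or an output. Launching the $j$-th bit in round $j$ and pipelining through $Z_i$ takes $O(r)$ rounds, with states of $O(\log n)$ bits.

**The separators.** Put $S_{-1}=\emptyset$ and
$$S_i=Z_i\cup\{h_{\lfloor i/b^j\rfloor b^j}:1\le j\le\gamma-1\},\qquad B_i=S_{i-1}\cup V_i\cup Z_i .$$
Every vertex $h_a\in S_i$ either equals $h_i$ or lies in $S_{i-1}$. It follows that each vertex lies in consecutive sets $B_i$, and that $B_i\cap B_{i+1}=S_i$. The edge $h_ah_{a+b^j}$ lies within $B_{a+b^j}$. The only edges contained in no set are the $2k^2$ edges between $Z_{m-1}$ and $V_0$.

Fix $i\le m-2$, and let $X_i$ be the $r$ input bits in $V_i$. The coalition $S_i$ has at most $t$ nodes and has no inputs or outputs. By privacy, $\mathsf H(X_i\mid Y_{S_i})=r$. By correctness, $X_i$ is determined both by $Y_{B_i}$ and by $Y_{B_{i+1}}$. So every term on the left of Lemma 14 is at least $r$.

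For a simulation with $r'$ rounds, we obtain
$$(m-1)\,r\le O(r'k^2\log n).\qquad∎$$

### 7.3 The Remaining Dependence on the Diameter

**Proposition 1.** *For every fixed $\kappa\ge3$ there are $\kappa$-connected graphs of bounded degree and arbitrarily large diameter on which:*

1. *some natural two-round algorithm needs $\Omega(D)$ rounds to simulate $1$-privately;*
2. *for arbitrarily large $r$, some natural $r$-round algorithm needs $\Omega(rD/\log n)$ rounds to simulate $1$-securely with small constant error.*

*Proof.* Take a chain of $L$ cliques of size $\kappa$, with consecutive cliques joined completely. Add a node $u$ adjacent to both end cliques.

(1) A node $v$ of the first clique sends a uniform bit through $u$ to a node $w$ of the last. Suppose a private simulation takes fewer than $L/2-2$ rounds. Replace all messages across the middle of the chain by a constant. The views of $u,v,w$ do not change. Apply Lemma 14 to the two halves of the chain, each together with $u$. Its right side is zero and its left side is at least 1, a contradiction.

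(2) Make each end clique the root of a tree of cliques with $N$ leaves, where $\log N\le L$. Each leaf stores a pointer to a leaf of the other tree. Following $k$ pointers through $u$ takes $r=O(k\log N)$ rounds. Let $u$ be corrupted and silent. It has no input, so an $r'$-round secure simulation must still find the last pointer.

Give one tree to Alice and the other to Bob, and make all coins public. Both keep the states of the interior of the chain. Each can run their own tree for $L-2$ rounds without hearing from the other. They then exchange the messages that their trees sent into the chain, and update its states.

This solves pointer chasing with $O(r'/L+1)$ messages of total length $O(r'\log n)$. By [NW93], a bounded-error protocol with at most $k/2$ messages needs $\Omega(N/k^2-k\log N)$ bits. Taking $N$ to be a sufficiently large polynomial in $kL$ gives $r'=\Omega(kL)=\Omega(rD/\log n)$. ∎

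## References

- [AAF+97] J. Aspnes, Y. Azar, A. Fiat, S. Plotkin, O. Waarts. On-line routing of virtual circuits with applications to load balancing and machine scheduling. JACM, 1997.
- [AL17] G. Asharov, Y. Lindell. A full proof of the BGW protocol for perfectly secure multiparty computation. J. Cryptology, 2017.
- [BGP89] P. Berman, J. Garay, K. Perry. Towards optimal distributed consensus. FOCS 1989.
- [BGW88] M. Ben-Or, S. Goldwasser, A. Wigderson. Completeness theorems for non-cryptographic fault-tolerant distributed computation. STOC 1988.
- [CDF+08] R. Cramer, Y. Dodis, S. Fehr, C. Padró, D. Wichs. Detection of algebraic manipulation with applications to robust secret sharing and fuzzy extractors. EUROCRYPT 2008.
- [CKS05] C. Chekuri, S. Khanna, F. B. Shepherd. Multicommodity flow, well-linked terminals, and routing problems. STOC 2005.
- [CLPR10] S. Chechik, M. Langberg, D. Peleg, L. Roditty. Fault tolerant spanners for general graphs. SIAM J. Computing, 2010.
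- [DDWY93] D. Dolev, C. Dwork, O. Waarts, M. Yung. Perfectly secure message transmission. JACM, 1993.
- [DGN+26] F. Dufoulon, J. Garay, C. Neibert, G. Pandurangan, P. Robinson, M. Scquizzato, T. S. Wang. Private and fast distributed MIS. arXiv:2612.04637.
- [Dol82] D. Dolev. The Byzantine generals strike again. J. Algorithms, 1982.
- [FH21] M. Freedman, M. Hastings. Building manifolds from quantum codes. GAFA, 2021.
- [FP23] O. Fischer, M. Parter. Distributed CONGEST algorithms against mobile adversaries. PODC 2023.
- [GKP26] Gelles, Komargodski, Parter. STOC 2026, as cited in [DGN+26].
- [HP21a] Y. Hitron, M. Parter. Broadcast CONGEST algorithms against adversarial edges. DISC 2021.
- [HP21b] Y. Hitron, M. Parter. General CONGEST compilers against adversarial edges. DISC 2021.
- [HPY22] Y. Hitron, M. Parter, E. Yogev. Broadcast CONGEST algorithms against eavesdroppers. DISC 2022.
- [Jai04] K. Jain. Security based on network topology against the wiretapping attack. IEEE Wireless Communications, 2004.
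- [KLR10] E. Kushilevitz, Y. Lindell, T. Rabin. Information-theoretically secure protocols and security under composition. SIAM J. Computing, 2010.
- [LMR94] T. Leighton, B. Maggs, S. Rao. Packet routing and job-shop scheduling in O(congestion + dilation) steps. Combinatorica, 1994.
- [Mau93] U. Maurer. Secret key agreement by public discussion from common information. IEEE Trans. Information Theory, 1993.
- [NW93] N. Nisan, A. Wigderson. Rounds in communication complexity revisited. SIAM J. Computing, 1993.
- [Par23] M. Parter. Secure computation meets distributed universal optimality. FOCS 2023.
- [PY19a] M. Parter, E. Yogev. Distributed algorithms made secure: a graph theoretic approach. SODA 2019.
- [PY19b] M. Parter, E. Yogev. Low congestion cycle covers and their applications. SODA 2019.
- [PY19c] M. Parter, E. Yogev. Secure distributed computing made (nearly) optimal. PODC 2019.
- [Tim13] Á. Timár. Boundary-connectivity via graph theory. Proc. AMS, 2013.
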